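\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\hZ}{\hat{\mathbb Z}}
\newcommand{\sT}{\mathcal T}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\tm}{\mathrm{tm}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\sol}{\mathrm{sol}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
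\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The limit group of the exceptional tower]{The limit group of the exceptional tower\\ and its point stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a normal variety over $\bF_q$. Fried arranged the exceptional covers of $Y$ in a tower, and attached to it a limit group with a permutation representation. We show that the limit group is the whole absolute Galois group of $\bF_q(Y)$. We also compute the limit groups of the unramified and tame subtowers of every smooth curve. This decides Fried's conjecture that these groups determine the curve: it holds up to Frobenius conjugacy, outside an explicit list of non-hyperbolic exceptions.

The point stabilizer retains much less of $Y$.
\begin{itemize}
\item Its finite quotients are the same for all $Y$ and all $q$.
\item For the subtower of a curve unramified over the rational points, it is one universal projective group.
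\item For the full tower of a curve and fixed $q>2$, its prosolvable quotient records the number of rational points and nothing else.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction and earlier work}
An exceptional tower carries two pieces of group theory: a limit group, and the stabilizer of a point in its limit permutation representation. This paper computes the first and describes the second. \S\ref{results} states the theorems. \S\ref{history} places them among earlier results and lists what we borrow.

\subsection{Results of this paper}\label{results}
Let $k=\bF_q$, of characteristic $p$. A \emph{variety} is normal, geometrically integral and of positive dimension over $k$. As in \cite{GTZ}, a \emph{cover} is a finite, generically \'etale morphism of varieties. (We do not require flatness, which is automatic for curves.) A cover $\phi:X\to Y$ is \emph{exceptional} if the diagonal is the only geometrically irreducible $k$-component of $X\times_YX$. It is then bijective on $\bF_{q^t}$ points for infinitely many $t$. Write $E_\phi$ for the set of $t$ such that $\phi$ is exceptional over $\bF_{q^t}$.

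The main result of \cite{Fr}, Prop.~4.3 there, says that the exceptional covers of $Y$ form a canonical projective system $\sT_Y$, the \emph{exceptional tower}. Their arithmetic monodromy groups have a \emph{limit group}, which acts transitively on the limit of the fibers. The same goes for the subtower $\sT_Y^{\unr}$ of \'etale covers. For a curve $Y$, it also goes for the subtower $\sT_Y^{\unr,\tm}$ of \'etale covers that are tame at infinity. The construction does not say what these groups are.

\subsubsection{The limit group}
Put $K=k(Y)$. A smooth curve of genus $g$ with $s$ geometric points at infinity is \emph{hyperbolic} if $2g-2+s>0$.

\begin{thm}\label{limit}
Let the pair $(\sT,\Gamma)$ be one of the following:
\begin{itemize}
\item[(a)] $(\sT_Y,\Gal(K^{\sep}/K))$, for any variety $Y$;
\item[(b)] $(\sT_Y^{\unr},\pi_1(Y))$, for an affine variety $Y$;
\item[(c)] $(\sT_Y^{\unr,\tm},\pi_1^{\rm tame}(Y))$, for a hyperbolic curve $Y$, affine or projective.
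\end{itemize}
Then the limit group of $\sT$ is $\Gamma$. More precisely, let $d\ge2$. Then $\Gamma$ already acts faithfully on the collection of covers $\phi\in\sT$ that have primitive affine monodromy and satisfy $E_\phi\supset\{t: d\nmid t\}$.
\end{thm}

So every cover of $Y$ is dominated by the Galois closure of an exceptional cover. The condition on $E_\phi$ is best possible. Indeed, a cover of degree greater than $1$ is not exceptional over any field containing the constants of its Galois closure. Thus Fried's subtower $\sT(I)=\{\phi: I\subset E_\phi\}$ has limit group $\Gamma$ if $I$ omits all multiples of some integer, and is trivial otherwise.

\subsubsection{Recovering the curve}
Conjecture 4.12 of \cite{Fr} predicts that non-isomorphic curves over $k$ have non-isomorphic limit groups for $\sT^{\unr}$, and even for $\sT^{\unr,\tm}$. For an elliptic curve $Y$, let $T'(Y)$ be the largest quotient of the full Tate module $\varprojlim_j Y(\bar k)[j]$ on which Frobenius minus $1$ is invertible.

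\begin{thm}\label{anab}
Let $Y$ and $Y'$ be smooth curves over $k$. The limit groups of $\sT^{\unr}_Y$ and $\sT^{\unr}_{Y'}$ are isomorphic as profinite groups if and only if
\begin{itemize}
\item[(a)] $Y'$ is isomorphic to a conjugate of $Y$ under $\Aut(k)$; or
\item[(b)] both are elliptic curves, and $T'(Y)\cong T'(Y')$ as Frobenius modules.
\end{itemize}
The same holds for $\sT^{\unr,\tm}$, with one more case: $\{Y,Y'\}=\{\mathbb P^1,\mathbb A^1\}$.
\end{thm}

Each of these cases contains counterexamples to the literal conjecture (Ex.~\ref{counter}). For hyperbolic curves over prime fields it holds as stated.

\subsubsection{The point stabilizer}
A \emph{graded group} is a profinite group $\Gamma$ with a continuous surjection $\deg:\Gamma\to\hZ$. Write $\Gamma_t$ for the set of elements of degree $t$. \emph{Morphisms} of graded groups preserve degrees. The groups of Thm.~\ref{limit} are graded by their action on $\bar k$, with the $q$th power map in degree $1$.

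Say $\Gamma$ has \emph{finite type} if $\Gamma_0$ is finite. Say it is \emph{taut} if no proper closed subgroup meets every conjugacy class in $\Gamma_1$.

Let $H_Y$ be the point stabilizer for $\sT_Y$. If $Y$ is a smooth projective curve and $S$ is a finite set of closed points, consider also the subtower of covers unramified over $S$. Denote its point stabilizer by $H_Y^S$, so $H_Y^\emptyset=H_Y$.

\begin{thm}\label{stab}\
\begin{itemize}
\item[(a)] For every variety $Y$, the graded quotients of $H_Y$ of finite type are exactly the taut groups of finite type.
\item[(b)] There is a projective graded group $\sE$, independent of $Y$, $S$ and $q$, with the following property. Let $Y$ be a smooth projective curve with $n$ rational points outside $S$. Then $H_Y^S\cong\sE$ if and only if $n=0$ or $q=2$. For each prime $\ell\mid q-1$ we have $\dim H^2(H_Y^S,\bF_\ell)=n$.
\item[(c)] Let $q>2$, and let $Y,Y'$ be smooth projective curves over $k$. The maximal prosolvable quotients of $H_Y$ and $H_{Y'}$ are isomorphic if and only if $|Y(k)|=|Y'(k)|$.
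\end{itemize}
\end{thm}

Prop.~\ref{universal} characterizes $\sE$ by a lifting property, and constructs it inside a free profinite group. When $q>2$ and $n>0$ we do not determine the isomorphism type of the whole stabilizer; see Prob.~\ref{open}.

\begin{cor}\label{igp}
Let $G$ be a finite group and $Y$ a variety over $k$. Then some exceptional cover of $Y$ has a geometrically connected Galois cover over $k$ with group $G$.
\end{cor}

\subsection{Earlier work}\label{history}
Lenstra suggested the tower. Fried \cite{Fr} constructed it, proved it nonempty, and gave branch cycles for some subtowers generated by Dickson polynomials. Most work on exceptional covers classifies those of genus $0$: see \cite{FGS,GM,GMS} and the recent preprints \cite{Fan1,Fan2}. Such covers generate special subtowers. We know of no earlier determination of the limit group or the stabilizer of the full tower.

The fixed point criterion for exceptionality is classical, and we use it as given in \cite{GTZ}. Part (a) of Prop.~\ref{ex} restates Fried's theorem. Exceptional actions of affine and of diagonal type both appear in \cite{FGS,GMS}, and \cite{FL} produces exceptional covers by restriction of scalars. Our use of the diagonal action in \S\ref{descent} is to descend Galois covers along a constant extension.

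Thm.~\ref{anab} combines Thm.~\ref{limit} with the anabelian theorems of Tamagawa and Mochizuki. Thm.~\ref{stab} follows the pattern of Iwasawa's freeness criterion \cite{Iw}. It uses Pop's theorem on large fields \cite{Po96}, as refined by Harbater and Stevenson \cite{HS}.

\subsection{Notation}
Subgroups of profinite groups are closed and homomorphisms are continuous. For a prime $\ell$, put $\Lambda_\ell=\mu_\ell$ if $\ell\ne p$, and $\Lambda_p=\bF_p$. ``Almost all'' means all but finitely many.

\section{The tower as a subgroup}
This short section replaces the tower by one subgroup of a graded group $\Gamma$. Fix $\sigma\in\Gamma_1$.

\subsection{The smallest exceptional subgroup}
If $\Gamma_0$ is transitive on a finite $\Gamma$-set, then elements of $\Gamma_1$ have one fixed point on average \cite[Lem.~4.2]{GTZ}. So if all of them have at least one, or all have at most one, then all have exactly one.

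Call a finite $\Gamma$-set, transitive or not, \emph{exceptional} if each element of $\Gamma_1$ has exactly one fixed point. Call a subgroup \emph{exceptional} if it meets each conjugacy class in $\Gamma_1$. Such a subgroup is again graded. An open subgroup $U$ is exceptional if and only if $\Gamma/U$ is.

For $\Gamma$ as in Thm.~\ref{limit}, covers correspond to finite $\Gamma$-sets on which $\Gamma_0$ is transitive. Further, $t\in E_\phi$ if and only if each element of $\Gamma_t$ fixes exactly one point \cite[Lem.~4.3]{GTZ}.

\begin{lem}\label{orbit}
In an exceptional $\Gamma$-set, the point fixed by $\sigma$ has an exceptional stabilizer.
\end{lem}
\begin{proof}
As $\Gamma_0$ and $\sigma$ generate $\Gamma$, the group $\Gamma_0$ is transitive on the orbit of this point. Each element of $\Gamma_1$ has at most one fixed point there, hence exactly one.
\end{proof}

Let $\Gamma^{\ex}$ be the intersection of all exceptional open subgroups containing $\sigma$.

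\begin{prop}\label{ex}\
\begin{itemize}
\item[(a)] $\Gamma^{\ex}$ is the smallest exceptional subgroup containing $\sigma$. It is taut.
\item[(b)] If $\sigma\in\Delta\le\Gamma$, then $\Delta^{\ex}\le\Gamma^{\ex}$, with equality when $\Delta\supset\Gamma^{\ex}$.
\item[(c)] Replacing $\sigma$ by $\sigma'$ replaces $\Gamma^{\ex}$ by any conjugate that contains $\sigma'$.
\item[(d)] A surjective morphism $\Gamma\to\bar\Gamma$ maps $\Gamma^{\ex}$ onto $\bar\Gamma^{\ex}$, formed with the image of $\sigma$. Graded quotients of taut groups are taut.
\end{itemize}
\end{prop}
\begin{proof}
(a) A product of exceptional sets is exceptional. By Lem.~\ref{orbit}, the exceptional open subgroups containing $\sigma$ are therefore closed under finite intersection. By compactness $\Gamma^{\ex}$ is exceptional. It is smallest since every subgroup is an intersection of open ones. An exceptional subgroup of $\Gamma^{\ex}$ is exceptional in $\Gamma$, and has a $\Gamma^{\ex}$-conjugate containing $\sigma$. So it equals $\Gamma^{\ex}$.

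(b) If $U\supset\Gamma^{\ex}$ is open, then $\Gamma/U$ is an exceptional $\Delta$-set. Lem.~\ref{orbit} gives $\Delta^{\ex}\le U$. If $\Delta\supset\Gamma^{\ex}$, then $\Delta^{\ex}$ is exceptional in $\Gamma$, which gives the reverse inclusion.

(c) Apply (b), with base element $\sigma'$, to such a conjugate, which is taut.

(d) Under a surjection, images and preimages of exceptional subgroups are exceptional.
\end{proof}

The tower thus consists of the open subgroups containing $\Gamma^{\ex}$. Its limit representation is $\Gamma/\Gamma^{\ex}$, and its limit group is $\Gamma$ modulo the kernel of this action.

\subsection{Maps to groups of finite type}\label{fintype}
Let $B$ have finite type. A suitable power of a degree $1$ element generates an open central subgroup $Z$ with $Z\cap B_0=1$. Then $B$ is a fiber product of the finite group $B/Z$ and $\hZ$ over a finite cyclic group.

A homomorphism from a subgroup of $\Gamma$ to a finite group extends to an open subgroup. Two such extensions agree on a smaller open subgroup. Hence \emph{every morphism $\Gamma^{\ex}\to B$ extends to an open subgroup $U\supset\Gamma^{\ex}$}. By Prop.~\ref{ex}, $U^{\ex}=\Gamma^{\ex}$.

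\section{Exceptional covers from Jacobians}
Here we prove Thm.~\ref{limit}. Given a geometric element $c\neq1$, \S\ref{moved} finds Frobenius eigenvalues in the homology that $c$ moves. Then \S\ref{affine} reduces one of them modulo a prime, to get an exceptional cover on which $c$ acts nontrivially. We use this theorem of Schinzel \cite{Sch}.
\begin{equation}\label{schinzel}
\parbox{0.85\textwidth}{Let $\lambda\neq0$ be an algebraic integer, not a root of unity. For every large $\nu$ there is a prime of $\mathbb Q(\lambda)$ modulo which $\lambda$ has order exactly $\nu$.}
\end{equation}

Case (a) of the theorem follows from (b), since $\Gal(K^{\sep}/K)$ is the limit of the fundamental groups of the affine open subsets of $Y$. So let $\Gamma=\Gal(\Omega/K)$ be as in (b) or (c). For an open normal subgroup $U$, let $Y_U\to Y$ be the corresponding Galois cover, with constant field $k_U$, and put $U_0=U\cap\Gamma_0$. Fix $c\in\Gamma_0$, $c\ne1$.

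\subsection{Homology moved by $c$}\label{moved}
We regard a $k_U$-morphism from $Y_U$ to an abelian variety $J$ as a point of $J(\Omega)$. The group $\Gamma_0$ acts on such points.

\begin{lem}\label{point}
There are $U$, an abelian variety $J$ over $k_U$, and $P:Y_U\to J$, such that $cP-P$ is not constant.
\end{lem}
\begin{proof}
It suffices to find a nonconstant map $P$ from $Y_U$ to a smooth projective curve $C$ of genus $g\ge2$, with $C(k_U)\ne\emptyset$ and $cP\neq P$. Indeed, embed $C$ in its Jacobian $J$. Both $P$ and $cP$ have dense image in $C$. If $cP-P$ were a constant $a$, translation by $a$ would preserve $C$. It would then preserve the theta divisor $C+\dots+C$ ($g-1$ terms), forcing $a=0$.

In case (c), a hyperbolic curve has tame covers of genus at least $2$. Choose $U$ so small that $c\notin U$ and the completion $C$ of $Y_U$ has genus at least $2$ and a $k_U$-point.

In case (b), choose a regular function $f$ on some $Y_U$ with $cf\neq f$. It is nonconstant, as $c$ fixes $\bar k$. Let $C$ be the completion of $y^p-y=x^b$, with $b\geq5$ prime to $p$. The equation $y^p-y=f^b$ is \'etale over $Y_U$. After shrinking $U$ it has a solution $y$, and we take $P=(f,y)$.
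\end{proof}

Fix these choices. Put $e=[\Gamma:U]$ and $m=[k_U:k]$, a divisor of $e$. The group $\Gamma/U_0$ embeds in $\Gamma/U\times\hZ$, so $U/U_0$ is central in it. Let $F$ be the generator of $U/U_0$ of degree $m$. Then
\begin{equation}\label{power}
\gamma^e\equiv F^{(e/m)\deg\gamma}\pmod{U_0}\qquad(\gamma\in\Gamma).
\end{equation}
For a prime $\ell\nmid pe$, let $Q_\ell$ be the largest elementary abelian $\ell$-quotient of $U_0$. It is finite, by finiteness of \'etale cohomology. Conjugation makes it a $\Gamma/U_0$-module.

\begin{lem}\label{kummerJ}
There is an abelian subvariety $J'\ne0$ of $J$, over $k_U$, such that $J'[\ell]$ is an $F$-equivariant quotient of $(c-1)Q_\ell$ for almost all $\ell$.
\end{lem}
\begin{proof}
Given $R:Y_U\to J$, choose $\tilde R$ with $\ell\tilde R=R$. It lies in $J(\Omega)$, because multiplication by $\ell$ is \'etale and, in case (c), $R$ extends to the completion of $Y_U$. Define $\kappa_R:Q_\ell\to J[\ell]$ by $\kappa_R(g)=g\tilde R-\tilde R$. This map is $F$-equivariant and additive in $R$, and it vanishes for constant $R$. As $c$ fixes $J[\ell]$, we have $\kappa_{cP}(g)=\kappa_P(c^{-1}gc)$. So, with $R=cP-P$,
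\[
\kappa_P\big((c-1)Q_\ell\big)=\kappa_R(Q_\ell).
\]

Let $J'\neq0$ be generated by the differences of values of $R$. It is defined over $k_U$. Work now over $\bar k$, and translate $R$ so that $0$ is one of its values. Then $R$ maps into $J'$, so $W=\kappa_R(Q_\ell)$ lies in $J'[\ell]$. For some $j$, independent of $\ell$, the map
\[
s:Y_U^j\to J',\qquad (y_1,\dots,y_j)\mapsto R(y_1)+\dots+R(y_j)
\]
is dominant. The map $R$, and hence $s$, lifts through the isogeny $J'/W\to J'$ induced by multiplication by $\ell$. If $W\ne J'[\ell]$, it follows that $\ell$ divides the degree over $\bar k(J')$ of its algebraic closure in $\bar k(Y_U^j)$. That degree is finite, so this happens for only finitely many $\ell$.
\end{proof}

\subsection{The affine covers}\label{affine}

\begin{lem}\label{module}
Let $d\ge2$. Some $Q_\ell$ has a simple $\Gamma$-quotient $V$ on which $c$ acts nontrivially, and on which $F^j-1$ is invertible for all $j\in\hZ\setminus de\hZ$.
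\end{lem}
\begin{proof}
Let $\lambda$ be a Frobenius eigenvalue of $J'$. By Weil's theorem it is not a root of unity. Apply \eqref{schinzel} with $\nu$ a large multiple of $de$. The residue characteristic $\ell$ of the resulting prime does not divide $\nu$, and it tends to infinity with $\nu$. So we may assume that $\ell\nmid pe$ and that Lem.~\ref{kummerJ} holds for $\ell$.

Let $h\in\bF_\ell[x]$ be the minimal polynomial of the reduction of $\lambda$. It divides the characteristic polynomial of $F$ on $J'[\ell]$, and so on $(c-1)Q_\ell$. Since $c^e\in U_0$ and $\ell\nmid e$, we have an $F$-stable decomposition $Q_\ell=\ker(c-1)\oplus(c-1)Q_\ell$, with $c-1$ invertible on the second summand. Therefore $c$ acts nontrivially on the $\Gamma$-module $\bar Q=Q_\ell/h(F)Q_\ell$.

On $\bar Q$ the element $F$ acts as a scalar of order $\nu$ in the field $\bF_\ell[x]/(h)$. So $\Gamma$ acts through a group of order dividing $e\nu$, which is prime to $\ell$. By Maschke's theorem, $c$ acts nontrivially on some simple summand $V$.
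\end{proof}

\begin{proof}[Proof of Thm.~\ref{limit}]
Divide $\Gamma$ by the kernel of $U_0\to V$. This gives an extension of $\Gamma/U_0$ by $V$. Let $X$ be the preimage of $F$ in this extension, a coset of $V$. Since $F$ is central in $\Gamma/U_0$, the group $\Gamma$ acts on $X$ by conjugation.

The action is affine, and its linear part is the module $V$. An element $v\in V$ translates $X$ by $(1-F)v$. As $1-F$ is invertible, $U_0$ induces all translations. Thus $X$ defines a geometrically connected cover with primitive affine monodromy, on which $c$ acts nontrivially.

Suppose $\deg\gamma\notin d\hZ$. Then $(e/m)\deg\gamma\notin de\hZ$. By \eqref{power} and Lem.~\ref{module}, $\gamma$ fixes no nonzero vector of $V$. So it fixes exactly one point of $X$. This shows the cover is exceptional over $\bF_{q^t}$ whenever $d\nmid t$.

It also shows that an element acting trivially on $X$ has degree in $d\hZ$. We may replace $d$ by any multiple, and we may vary $c$. So an element acting trivially on all these covers has degree $0$, and is then the identity.
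\end{proof}

\section{What the limit group remembers}
\S\ref{nonhyp} computes the limit groups of curves not covered by Thm.~\ref{limit}. Then \S\ref{conj} compares all the groups.

\subsection{Non-hyperbolic curves}\label{nonhyp}
For $\mathbb P^1$, and for the tame tower of $\mathbb A^1$, we have $\Gamma=\hZ$ and the limit group is trivial. Three cases remain:
\begin{itemize}
\item an elliptic curve;
\item the tame tower of $\mathbb G_m$;
\item the tame tower of $\mathbb P^1$ minus a point of degree $2$.
\end{itemize}
In each case $\Gamma=T\rtimes\hZ$ with $T$ abelian. Let $F$ be the action of $\sigma$ on $T$. For $\ell\ne p$, the $\ell$-part $T_\ell$ is free over $\bZ_\ell$, of rank $2$, $1$, $1$ respectively. The determinant of $F$ on it is $q$, $q$, $-q$ respectively.

Write $T=T'\oplus T''$, with $F-1$ invertible on $T'$ and topologically nilpotent on $T''$. Then $T'\supset T_\ell$ for almost all $\ell$. From \eqref{schinzel} we get:
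\begin{equation}\label{cheval}
\text{if $j\in\hZ$ and $q^j=1$ in $\bZ_\ell^\times$ for almost all $\ell$, then $j=0$.}
\end{equation}

\begin{prop}\label{metab}
In these three cases the limit group is $T'\rtimes\hZ$, acting affinely on $T'$. The three cases give pairwise non-isomorphic groups. Two elliptic curves give isomorphic groups if and only if their Frobenius modules $T'$ are isomorphic.
\end{prop}
\begin{proof}
An open subgroup containing $\sigma$ has the form $W\rtimes\hZ$. It is exceptional if and only if $F-1$ is invertible on $T/W$, that is, $W\supset T''$. So $\Gamma^{\ex}=T''\rtimes\hZ$. By \eqref{cheval}, applied to squares of determinants, $\hZ$ acts faithfully on $T'$. This proves the first claim.

The commutator subgroup of $T'\rtimes\hZ$ is $T'$. So an isomorphism between two such groups gives a unit $u\in\hZ^\times$ and an isomorphism of modules $(T_1',F_1)\cong(T_2',F_2^u)$. Ranks separate elliptic curves from the other two cases. Comparing squares of determinants gives $q^{2(u-1)}=1$ for almost all $\ell$, so $u=1$. Thus the Frobenius modules are isomorphic, and the converse is clear. In particular $q$ cannot be matched with $-q$.
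\end{proof}

\subsection{Fried's conjecture}\label{conj}
We use the theorems of Tamagawa \cite[Thm.~4.3]{Ta} and Mochizuki \cite[Thm.~3.12]{Mo}; see also \cite[Thm.~A]{ST}. They say that two smooth curves over finite fields are isomorphic as schemes in either of these situations:
\begin{itemize}
\item both are affine, and their fundamental groups are isomorphic;
\item both are hyperbolic, and their tame fundamental groups are isomorphic.
\end{itemize}

\begin{proof}[Proof of Thm.~\ref{anab}]
Condition (a) says that $Y\cong Y'$ as schemes. The graded groups $\pi_1(Y)$ and $\pi_1^{\rm tame}(Y)$ depend only on the scheme, and they determine the limit groups. So (a) is sufficient. The other listed conditions are sufficient by \S\ref{nonhyp}.

Conversely, suppose the limit groups are isomorphic. The groups of \S\ref{nonhyp} are solvable. Those of Thm.~\ref{limit}(b),(c) are not, since they involve the geometric fundamental group of a curve of genus at least $2$. If both groups are solvable, \S\ref{nonhyp} finishes the proof.

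Otherwise both are the full (respectively, tame) fundamental groups. In the tame case both curves are hyperbolic. In the unramified case both are affine or both are projective, since $\pi_1$ of a curve is finitely generated exactly when the curve is projective. Now the quoted theorems apply.
\end{proof}

\begin{exmp}\label{counter}
If $q\ne p$, remove the origin from an elliptic curve with $j$-invariant outside $\bF_p$. The resulting hyperbolic curve is not $k$-isomorphic to its Frobenius conjugate.

For case (b), take $y^2=x^3+1$ and $y^2=x^3+2$ over $\bF_5$. They are not isomorphic, as $2$ is not a sixth power. Each has six points, so $F^2=-5$ and $T_5=0$. As $\bZ[\sqrt{-5}]$ is a maximal order, every other $T_\ell$ is free of rank one over $\bZ_\ell[F]$. So the two limit groups are isomorphic.
\end{exmp}

\begin{rem}[Higher dimensions]
By Uchida \cite{Uc} and Pop \cite{Po00}, the absolute Galois group of an infinite finitely generated field determines its perfect closure. So the limit group of $\sT_Y$ determines $k(Y)$ up to purely inseparable extension, in every dimension.
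\end{rem}

\section{The point stabilizer}
\S\ref{groupE} defines $\sE$. \S\ref{ramify} and \S\ref{brauer} decide when the stabilizer is projective. \S\ref{descent} and \S\ref{finish} turn arbitrary lifts into surjective ones, and prove Thm.~\ref{stab}(a),(b).

\subsection{A universal taut group}\label{groupE}

\begin{defn}\label{defuniv}
A second countable taut group $H$ is \emph{universal} if it has the following property. Let $\phi:H\to B$ and $\alpha:A\to B$ be surjective morphisms, with $A$ taut of finite type. Then there is a surjective morphism $\psi:H\to A$ with $\alpha\psi=\phi$.
\end{defn}

Graded quotients of $A$ are taut. So it suffices to check this when $\ker\alpha$ is a minimal normal subgroup. Taking $B=\hZ$ shows that a universal group maps onto each taut group of finite type.

\begin{prop}\label{universal}
Up to isomorphism there is exactly one universal group $\sE$. It is $(\hat F_\omega)^{\ex}$, for any grading of the free profinite group $\hat F_\omega$ of countable rank. In particular, $\sE$ is projective.
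\end{prop}
\begin{proof}
Uniqueness is Iwasawa's argument. Let $H,H'$ be universal, and start from $H\to\hZ\leftarrow H'$. Given surjections $H\to B\leftarrow H'$ with $B$ of finite type, let $A$ be any larger quotient of $H$ of finite type. Lift $H'\to B$ to a surjection onto $A$. Then exchange the roles of $H$ and $H'$, and continue. Each group is the limit of a sequence of quotients of finite type. So we can arrange that both map isomorphically onto the limit of the groups $B$.

Now let $H=(\hat F_\omega)^{\ex}$, and let $\phi,\alpha$ be given, with $N=\ker\alpha$ minimal normal. Extend $\phi$ to an open subgroup $U\supset H$. Take $Z\le A$ as in \S\ref{fintype}, and put $\bar A=A/Z$ and $\bar B=B/\alpha(Z)$. Then $A=\bar A\times_{\bar B}B$.

As $U$ is free of infinite rank, the map $\bar\phi:U\to\bar B$ lifts to a surjection onto $\bar A\times_{\bar B}\bar A$. This sends $\ker\bar\phi$ onto the noncyclic group $N\times N$. Since $\ker\bar\phi/\ker\phi$ is procyclic, one of the two projections $\psi':U\to\bar A$ is nontrivial on $\ker\phi$. By minimality, $\psi'(\ker\phi)=N$. So $(\psi',\phi):U\to A$ is onto. By Prop.~\ref{ex}(d), it maps $H=U^{\ex}$ onto $A^{\ex}=A$.
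\end{proof}

\subsection{Forcing ramification}\label{ramify}
From now on $Y$ is a smooth projective curve, unless we say otherwise. Let $\Omega$ be the maximal Galois extension of $K$ unramified over $S$. Put $\Gamma=\Gal(\Omega/K)$ and $H=\Gamma^{\ex}$. The group $\Gamma$ is the limit of the groups $\pi_1(Y')$, for affine open $Y'\supset S$. So by Thm.~\ref{limit}(b) it is the limit group of the subtower unramified over $S$, and $H=H_Y^S$.

A \emph{level} is the fixed field of an open subgroup containing $H$. Levels have constant field $k$, and a compositum of two levels is a level.

\begin{lem}\label{cocycle}
Let $U\le\Gamma$ be open, with fixed field $L$. Let $v$ be a place of $L$ not over $S$, with decomposition and inertia groups $D\supset I$ in $U$. Let $V$ be a finite $\bF_\ell[U]$-module on which $I$ acts trivially, and let $\iota:\Lambda_\ell\to V$ be a nonzero $D$-homomorphism. Then some class in $H^1(U,V)$ is nonzero on $I$. We may take it locally trivial on any given finite set $\Sigma\not\ni v$ of places.
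\end{lem}
\begin{proof}
Let $U'\supset D$ be the stabilizer of $\iota$ in $U$, with fixed field $M$. The choice of $D$ singles out a place $w$ of $M$ with $M_w=L_v$. By weak approximation, choose $f\in M$ with a simple pole at $w$. At all other places over $S$, $\Sigma$ and $v$, take $f$ close to $1$ if $\ell\neq p$, and close to $0$ if $\ell=p$.

The equation $y^\ell=f$ (respectively, $y^p-y=f$) defines a class $\xi\in H^1(U',\Lambda_\ell)$. It is ramified at $w$ and trivial at those other places. By the double coset formula, the corestriction of $\iota_*\xi$ agrees with $\iota_*\xi$ on $D$, and is trivial on $\Sigma$.
\end{proof}

\begin{lem}\label{ram}
Let $v$ be a place of a level $L$, not over $S$, and let $\ell\ne p$. Assume $\deg v>1$ or $\ell\nmid q-1$. Then there is a level $L'\supset L$ in which every place over $v$ has ramification index over $v$ divisible by $\ell$.
\end{lem}
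\begin{proof}
Let $U=\Gal(\Omega/L)$. It suffices to find a module $V$ as in Lem.~\ref{cocycle} on which no element of $U_1$ has a nonzero fixed vector. The class from that lemma then defines an exceptional affine action of $U$ on $V$. In it, $I$ acts by a nontrivial group of translations, so all $I$-orbits have size divisible by $\ell$. Take for $L'$ the field belonging to the point fixed by $\sigma$ (Lem.~\ref{orbit}).

If $\ell\nmid q-1$, take $V=\mu_\ell$. Now let $\ell\mid q-1$ and $s=\deg v>1$. The place $v$ splits completely in $L_1=L\bF_{q^s}$. Let $v_1$ be one of the places over it. Let $\sO$ be the semilocal ring of $L$ at $v$ and the places over $S$. In its integral closure in $L_1$, let $\mathfrak m$ be the maximal ideal of $v_1$.

The ideal $\Tr_{L_1/L}(\mathfrak m)$ lies in no maximal ideal of $\sO$. At $v$ this holds because $s>1$, and elsewhere because $L_1/L$ is unramified. So some $g\in\mathfrak m$ has trace $b\in k$ with $\Tr_{k/\bF_p}(b)\ne0$. Put $M=L_1(y)$, where $y^p-y=g$. Then $M\subset\Omega$, the extension $M/L$ is unramified over $v$, and $v_1$ splits completely in $M$.

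Let $\tau\in U_1$, and put $z=y+\tau y+\dots+\tau^{s-1}y$. Then $z^p-z=b$, so $z\in\bar k$ and
\[
\tau^sy-y=\tau z-z=z^q-z=\Tr_{k/\bF_p}(b)\neq0.
\]
Hence $[M:L]=sp$, and $\tau$ permutes the $L$-embeddings of $M$ in a single cycle.

Let $V$ be the space of $\bF_\ell$-valued functions on these embeddings, modulo the functions that depend only on the restriction to $L_1$. With $\tau$ acting as $x$,
\[
V\cong\bF_\ell[x]/(1+x^s+\dots+x^{(p-1)s}).
\]
As $\ell\neq p$, the element $\tau$ fixes no nonzero vector. The group $I$ acts trivially. Finally, $D$ fixes an embedding, because $v_1$ splits in $M$. The indicator function of that embedding is a nonzero $D$-fixed vector of $V$. As $\mu_\ell\subset k$, this gives $\iota$.
\end{proof}

\subsection{Brauer groups in the tower}\label{brauer}

\begin{lem}\label{kill}
Let $L$ be a level, $M\subset\Omega$ a finite extension of $L$, and $\ell\neq p$. Suppose $\beta\in\Br(M)[\ell]$ has zero invariants over $S$. If $\ell\mid q-1$, suppose it also has zero invariants over all rational places of $L$. Then $ML'$ splits $\beta$, for some level $L'\supset L$.
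\end{lem}
\begin{proof}
The nonzero invariants lie over finitely many places $v$ of $L$. Lem.~\ref{ram} applies to each $v$, and to each place over $v$ in a higher level. Choose $j$ with $\ell^j>[M:L]$. By repeating the lemma and taking composita, we find $L'$ in which all ramification indices over these $v$ are divisible by $\ell^j$. Then all local degrees of $ML'/M$ over them are divisible by $\ell$. So all invariants of $\beta$ become zero.
\end{proof}

\begin{prop}\label{cd}
If $n=0$ or $\ell\nmid q-1$, then $\operatorname{cd}_\ell H\le1$. If $\ell\mid q-1$, then $\dim H^2(H,\bF_\ell)=n$. So $H$ is projective if and only if $n=0$ or $q=2$.
\end{prop}
\begin{proof}
Let $U'\le\Gamma$ be open, with fixed field $M$. Let $\sO_M$ be the semilocal ring of $M$ over $S$, or $M$ itself if $S=\emptyset$. Then $U'$ is the fundamental group of $\operatorname{Spec}\sO_M$. By Hochschild--Serre, $H^2(U',\Lambda_\ell)$ injects into $H^2_{\text{\'et}}(\sO_M,\Lambda_\ell)$.

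The latter group is $0$ for $\ell=p$. For $\ell\ne p$, it is the group of classes in $\Br(M)[\ell]$ with zero invariants over $S$. Such classes die in a constant extension, so the injection is bijective.

Every open subgroup of $H$ has the form $H'=H\cap U'$. The group $H^2(H',\Lambda_\ell)$ is the direct limit of the groups just described, taken for the fields $ML$ as $L$ runs over the levels. If $n=0$, all rational places of $L$ lie over $S$. So Lem.~\ref{kill} gives $H^2(H',\Lambda_\ell)=0$ when $n=0$ or $\ell\nmid q-1$. Passing to an $\ell$-Sylow subgroup of $H$ yields $\operatorname{cd}_\ell H\le1$.

Now let $\ell\mid q-1$. Over each rational place $v$ of $K$, a level $L$ has exactly one rational place $v_L$, by Lenstra's theorem \cite[Thm.~1]{GTZ}. Its ramification index $e(v_L/v)$ is prime to $q-1$ (\cite[\S8]{GM}; see also \cite{DXZ}). Hence the maps
\[
\beta\mapsto\big(e(v_L/v)^{-1}\operatorname{inv}_{v_L}\beta\big)_{v\in Y(k)\setminus S}
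\]
are compatible as $L$ grows. They define a homomorphism $H^2(H,\mu_\ell)\to(\frac1\ell\bZ/\bZ)^n$. It is injective by Lem.~\ref{kill}. It is surjective already for $L=K$: we can prescribe the $n$ invariants, and balance their sum at a nonrational place outside $S$.
\end{proof}

\subsection{Descent from a constant extension}\label{descent}
A Galois cover defined over $\bF_{q^r}$ descends to $k$ after an exceptional base change, if $r$ is prime to the order of its group. The group may shrink in the process. We show that a nonabelian minimal normal subgroup survives, for suitable $r$. For a graded group $U$, put $U^{(r)}=\deg^{-1}(r\hZ)$.

\begin{lem}\label{diag}
Let $\alpha:A\to B$ be a surjection of finite groups, whose kernel $N$ is a nonabelian minimal normal subgroup. Let $U$ be graded, and let $\phi:U\to B$ satisfy $\phi(U^{\ex})=B$. Let $r$ be prime to $|A|\,|\Aut N|$, and let $\psi:U^{(r)}\to A$ be a surjective lift of $\phi$. Then there are an open subgroup $U'\supset U^{\ex}$ and a lift $\psi':U'\to A$ of $\phi$, with $\psi'(U'_0\cap\ker\phi)=N$.
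\end{lem}
\begin{proof}
Let $W=A^r\rtimes\langle\rho\rangle$ be the wreath product with a cyclic group of order $r$. Choose $j\equiv1\bmod r$ with $j\equiv0\bmod|A|$, and put $\theta=\sigma^j$. Then $\psi(\theta^r)=1$. So we can define $\Psi:U\to W$ by
\[
\Psi(\theta)=\rho,\qquad \Psi(u)=\big(\psi(\theta^{-i}u\theta^i)\big)_{i\bmod r}\quad(u\in U^{(r)}).
\]
The centralizer of $\rho$ is $\Delta=\operatorname{diag}(A)\times\langle\rho\rangle$. Put $U'=\Psi^{-1}(\Delta)$. It contains $\sigma$.

\emph{Step 1: the lift.} Two elements of $A^r\rho$ are conjugate if the cyclic products of their coordinates are conjugate in $A$. The element $(a,\dots,a)\rho$ has product $a^r$, and every element of $A$ is an $r$th power. So each element of $A^r\rho$ has a fixed point on $W/\Delta$. As $A^r$ is transitive there, each has exactly one. Thus $W/\Delta$ is an exceptional $U$-set, and $U'\supset U^{\ex}$ by Lem.~\ref{orbit}.

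Let $\psi'$ be $\Psi$ followed by the projection $\Delta\to A$. It agrees with $\psi$ on $U'\cap U^{(r)}$. For $u\in U'$ this gives $\alpha\psi'(u)^r=\phi(u)^r$, and hence $\alpha\psi'(u)=\phi(u)$.

\emph{Step 2: its image.} The group $\psi(U_0\cap\ker\phi)$ is normal in $N$ with cyclic quotient, so it is $N$. Therefore $M=\Psi(U_0\cap\ker\phi)$ is a subdirect product in $N^r$, normalized by $\Psi(U)$.

Write $N=N_1\times\dots\times N_m$ with the $N_i$ simple. As a subdirect product of nonabelian simple groups, $M$ is itself a direct product of such groups. The projection $\pi:M\to N$ onto coordinate $0$ maps certain factors $M_1,\dots,M_m$ isomorphically onto $N_1,\dots,N_m$. It kills all other factors.

We claim the $M_i$ lie in different $\rho$-orbits. We have $\phi(U')=B$, so $\phi(U'\cap U^{(r)})=B$ by coprimality. Hence $\Psi(U'\cap U^{(r)})\le\operatorname{diag}(A)$ permutes the $M_i$ transitively. Suppose $\rho^a$ conjugates $M_i$ to $M_{i'}$, and choose $\delta$ in that group doing the same. Then $\delta^{-1}\rho^a$ normalizes $M_i$. As $\delta$ and $\rho^a$ commute and have coprime orders, $\rho^a$ is a power of $\delta^{-1}\rho^a$. So $i=i'$, proving the claim.

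The normalizer of $M_i$ in $\langle\rho\rangle$ centralizes $M_i$, since $r$ is prime to $|\Aut N|$. Given $x\in M_i$, the product of its distinct $\rho$-conjugates therefore lies in $M\cap\Delta$. By the claim, $\pi$ maps this product to $\pi(x)$. Hence $\pi(M\cap\Delta)=N$, which is the assertion.
\end{proof}

\subsection{Surjective lifts}\label{finish}
We need the following theorem of Pop \cite{Po96}, in the form of \cite[Thms.~4.1, 4.3]{HS}.
\begin{equation}\label{HSthm}
\parbox{0.85\textwidth}{Over the function field of a curve over a perfect large field, every finite split embedding problem has a surjective solution. It can be chosen to split completely over any given finite set of places of the given Galois extension.}
\end{equation}
An infinite algebraic extension of a finite field is pseudo algebraically closed \cite[Cor.~11.2.4]{FJ}, and so large.

\begin{lem}\label{proper}
Let $\alpha:A\to B$ be a surjective morphism, with $A$ taut of finite type and $N=\ker\alpha$ minimal normal. Let $\psi_0:H\to A$ be a morphism with $\alpha\psi_0$ surjective. Then there is a surjective $\psi:H\to A$ with $\alpha\psi=\alpha\psi_0$. If $N$ is abelian, we may take $\psi$ to be $N$-conjugate to $\psi_0$ on each of finitely many given decomposition groups of $H$.
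\end{lem}
\begin{proof}
Put $B^*=\psi_0(H)$ and $A^*=N\rtimes B^*$. Multiplication maps $A^*$ onto $A$, and $N$ is minimal normal in $A^*$. Extend $\psi_0$ to $U\to B^*$, where $U\supset H$ is open, with fixed field $L$.

It suffices to lift $\psi_0$ to a surjection $U'\to A^*$, for some open $U'$ with $H\le U'\le U$. Indeed, the composite $U'\to A$ then maps $H$ onto $A^{\ex}=A$.

Suppose $N$ is abelian, so it is a simple $\bF_\ell[B^*]$-module. By Chebotarev's theorem, there are infinitely many places $v$ at which $\psi_0$ is unramified and $D$ acts trivially on $N$ and $\Lambda_\ell$. Choose one that is not over $S$ and is different from the given places. Lem.~\ref{cocycle} gives a cocycle $\xi$ that is nonzero on $I$ and is a coboundary at the given places. The image of $(\xi,\psi_0):U\to A^*$ meets $N$ nontrivially and maps onto $B^*$. So it is $A^*$.

Suppose $N$ is nonabelian. Choose $Z\le B^*$ as in \S\ref{fintype}, acting trivially on $N$. Put $\bar B=B^*/Z$ and $\bar A=N\rtimes\bar B$, and let $\bar\phi:U\to\bar B$ be the induced map. Let $k'$ be the union of the fields $\bF_{q^r}$ with $r$ prime to $|\bar A|\,|\Aut N|$.

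The map $\bar\phi$ remains surjective over $Lk'$. By \eqref{HSthm}, it has there a surjective lift to $\bar A$ that is unramified over $S$. This lift is defined over $L\bF_{q^r}$ for one such $r$, so it is a map on $U^{(r)}$. Lem.~\ref{diag} now gives $U'\supset H$ and a lift $\psi':U'\to\bar A$ with $\psi'(U_0'\cap\ker\bar\phi)=N$. Since $U_0'\cap\ker\bar\phi\subset\ker\psi_0$, the map $(\psi',\psi_0)$ sends $U'$ onto $\bar A\times_{\bar B}B^*=A^*$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{stab}(b)]
Suppose $n=0$ or $q=2$. By Prop.~\ref{cd}, $H$ is projective. So in Def.~\ref{defuniv} a lift always exists, and Lem.~\ref{proper} makes it surjective. Thus $H$ is universal, and $H\cong\sE$. The remaining statements are in Prop.~\ref{cd}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{stab}(a) and Cor.~\ref{igp}]
Here $Y$ is any variety. The quotients of $H_Y$ are taut by Prop.~\ref{ex}. For the converse, choose a nonconstant $x\in K$, and let $K_1$ be the algebraic closure of $k(x)$ in $K$. It is the function field of a smooth projective curve $Y_1$ over $k$. The map $\Gal(K^{\sep}/K)\to\Gal(K_1^{\sep}/K_1)$ is onto. Take $S=Y_1(k)$. By Prop.~\ref{ex}(d), $H_Y$ maps onto $H_{Y_1}^S\cong\sE$, and so onto every taut group of finite type.

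For the corollary, we check that $G\times\hZ$ is taut. An exceptional subgroup contains the central element of degree $1$ with trivial $G$-component. So it is $G'\times\hZ$, where $G'$ meets every conjugacy class of $G$. By Jordan's theorem $G'=G$. Now extend a surjection $H_Y\to G\times\hZ$ to an open subgroup, as in \S\ref{fintype}.
\end{proof}

\section{The contribution of rational points}
Rational points are what keep the stabilizer from being projective. \S\ref{local} shows that each contributes the same local group. \S\ref{solv} deduces Thm.~\ref{stab}(c). Here $S=\emptyset$, so $\Gamma=\Gal(K^{\sep}/K)$ and $H=H_Y$.

\subsection{Local groups}\label{local}
For each $v\in Y(k)$, choose a decomposition group $D_v$ containing an element of $H_1$. This is possible because $H$ is exceptional. Put $H_v=H\cap D_v$, and let $\sL=\Gal(k((t))^{\sep}/k((t)))^{\ex}$.

\begin{lem}\label{locgp}
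$H_v\cong\sL$ as graded groups.
\end{lem}
\begin{proof}
By Prop.~\ref{ex}(c) we may assume $\sigma\in D_v$. Then $D_v^{\ex}\le H_v$ by Prop.~\ref{ex}(b). Let $t\in K$ be a uniformizer at $v$. Then $\Gamma$ is open in the absolute Galois group of $k(t)$, and $D_v$ is a decomposition group there at $t=0$. The Katz--Gabber theorem \cite[Thm.~1.4.1]{Ka} gives a retraction of that absolute Galois group onto $D_v$, compatible with the action on $\bar k$. Restrict it to $\Gamma$. By Prop.~\ref{ex}(d), it maps $H$ onto $D_v^{\ex}$. As it is the identity on $H_v$, we get $H_v=D_v^{\ex}$.
\end{proof}

\begin{lem}\label{relcoh}
For each finite $\bF_\ell[H]$-module $V$, the restriction map
\[
H^i(H,V)\to\bigoplus_{v\in Y(k)}H^i(H_v,V)
\]
is surjective for $i=1$ and injective for $i=2$.
\end{lem}
\begin{proof}
The two statements together say that the second relative cohomology group of $(H,\{H_v\})$ vanishes on $V$. So they pass to extensions and to direct summands. Choose an open $H'\le H$, of index prime to $\ell$, that acts on $V$ and $\Lambda_\ell$ through an $\ell$-group. Then $V$ is a summand of $\Ind_{H'}^HV$, which is filtered by copies of $\Ind_{H'}^H\Lambda_\ell$. We may therefore take $V$ to be this last module.

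By Shapiro's lemma, we must compare $H^i(H',\Lambda_\ell)$ with the local groups at finitely many places $w$ of the fixed field of $H'$. These are the places over the ones that define the $H_v$. That fixed field is a union of composita $ML$, where $L$ runs over large levels and $M$ is a fixed global field. For large $L$, the degree $[ML:L]$ is $[H:H']$. Moreover, the $w$ then restrict bijectively to the places of $ML$ over the rational places of $L$.

Any given classes are defined over some $ML$. For $i=1$, use weak approximation in Kummer or Artin--Schreier theory. For $i=2$ and $\ell=p$ the global group is zero. For $i=2$ and $\ell\neq p$, a class trivial at all $w$ has zero invariants at their restrictions, once $L$ is large. Lem.~\ref{kill} then shows the class is zero.
\end{proof}

\subsection{The prosolvable quotient}\label{solv}

\begin{prop}\label{marked}
Let $\phi:H\to B$ and $\alpha:A\to B$ be surjective morphisms, with $A$ taut of finite type and $\ker\alpha$ solvable. For each $v\in Y(k)$, let $\psi_v:H_v\to A$ lift $\phi|_{H_v}$. Then $\phi$ has a surjective lift $\psi:H\to A$, whose restriction to each $H_v$ is conjugate to $\psi_v$ under $\ker\alpha$.
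\end{prop}
\begin{proof}
Use induction along a chief series, conjugating the $\psi_v$ after each step. This reduces us to the case that $N=\ker\alpha$ is an abelian minimal normal subgroup. The obstruction to lifting $\phi$ lies in $H^2(H,N)$ and vanishes on each $H_v$. By Lem.~\ref{relcoh} it is zero. On $H_v$, a lift differs from $\psi_v$ by a class in $H^1(H_v,N)$. By the same lemma, we can correct the lift so that all these classes vanish. Finally, apply Lem.~\ref{proper}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{stab}(c)]
Suppose $Y$ and $Y'$ both have $n$ rational points. By Lem.~\ref{locgp}, each of $H_Y$ and $H_{Y'}$ comes with $n$ embeddings of $\sL$ as its local groups. Repeat the alternating construction of Prop.~\ref{universal}, using only solvable quotients. At each stage $H_Y\to B\leftarrow H_{Y'}$, require that the two maps $\sL\to B$ be conjugate, for each of the $n$ indices. This holds at the start, when $B=\hZ$.

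Let $A$ be a larger solvable quotient of $H_Y$ of finite type. After conjugation, the maps $\sL\to H_Y\to A$ lift the maps $\sL\to H_{Y'}\to B$. So Prop.~\ref{marked} gives a surjection $H_{Y'}\to A$ that maintains the requirement. The same holds with $Y$ and $Y'$ exchanged. In the limit, $H_Y^{\sol}\cong H_{Y'}^{\sol}$.

Conversely, pick a prime $\ell\mid q-1$, and let $R$ be the kernel of $H\to H^{\sol}$. Since $R$ is perfect, $H^1(R,\bF_\ell)=0$. Since $R\le\Gamma_0$, Tsen's theorem gives $H^2(R,\bF_\ell)=0$. So $H^2(H^{\sol},\bF_\ell)\cong H^2(H,\bF_\ell)$, which has dimension $|Y(k)|$ by Prop.~\ref{cd}.
\end{proof}

\begin{prob}\label{open}
Let $q>2$, and let $Y,Y'$ be smooth projective curves with the same positive number of rational points. Is $H_Y\cong H_{Y'}$?
\end{prob}

The proof above would answer yes if Prop.~\ref{marked} held for all kernels. What remains is the case of a nonabelian minimal normal kernel.

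\end{document}
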